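\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Rsym}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\epsd}{\varepsilon^{\mathrm{d}}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
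\newcommand{\lp}{\lessapprox}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Blow-up of Small Solutions to the Nonlinear Maxwell System]{Trapping and Blow-up of Small Solutions to the Nonlinear Maxwell System with Absorbing Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q61, 35L50, 35B44, 35L67}
\keywords{Quasilinear Maxwell system, absorbing boundary conditions, trapped rays, small data blow-up, lifespan, nonlinear geometric optics}

\begin{abstract}
Small solutions of the quasilinear Maxwell system with an absorbing boundary are known to be global and to decay if the material satisfies a nontrapping condition. We prove that even global existence fails without such a condition. For every smooth bounded domain and every smooth, strictly positive boundary conductivity we construct a smooth material, which differs from vacuum only in an arbitrarily small ball, such that arbitrarily small smooth and charge-free fields blow up in finite time. The lifespan of our solutions of size $\delta$ is $\delta^{-1}$ up to logarithms, which is the shortest possible. The proof combines the amplification of a pulse by a trapped wave, an energy estimate with a precise growth rate, and an integral blow-up argument.
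\end{abstract}

\maketitle

\section{Introduction}

A dielectric with an instantaneous nonlinear response turns Maxwell's equations into a quasilinear symmetric hyperbolic system, whose solutions may become singular, see \cite{DNS}. If the body loses energy through its whole surface, one expects that at least small fields stay smooth for all times. This has been confirmed under geometric hypotheses on the material. In this paper we show that it is false in general.

On a bounded domain $\Omega\subseteq\R^3$ with smooth boundary $\Gamma$ and outer unit normal $\nu$ we consider
\begin{align}
 \partial_t(\epsilon(x,E)E)=\curl H,\qquad \partial_t(\mu(x)H)&=-\curl E, && t\ge0,\ x\in\Omega,\label{eq:mx1}\\
 \div(\epsilon(x,E)E)=0,\qquad \div(\mu(x)H)&=0, && t\ge0,\ x\in\Omega,\label{eq:mx2}\\
 H\times\nu+\big(\lambda(x)(E\times\nu)\big)\times\nu&=0, && t\ge0,\ x\in\Gamma,\label{eq:mx3}\\
 E(0)=E^{(0)},\qquad H(0)&=H^{(0)}, && x\in\Omega.\label{eq:mx4}
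\end{align}
The permittivity $\epsilon$, the permeability $\mu$ and the surface conductivity $\lambda$ are symmetric and positive definite matrices.

The local theory is due to Schnaubelt and Spitz \cite{SS}. Pokojovy and Schnaubelt \cite{PS} obtained global existence and exponential decay for small data in $H^3$ on strictly starshaped domains. Nutt and Schnaubelt \cite{NS} extended this to all domains with connected complement and to state dependent $\lambda$. Both papers assume the nontrapping condition
\begin{equation}\label{eq:nontrapping}
 \epsilon(x,0)+\big((x-x_0)\cdot\nabla_x\big)\epsilon(x,0)\ge\overline\eta\,\epsilon(x,0)
\end{equation}
for some $x_0$ and $\overline\eta>0$, together with its analogue for $\mu$. A hypothesis of this type is natural for the exponential rate, since trapped rays slow down linear waves, cf.\ \cite{Ra,Ke}. These results leave open whether it is also needed for global existence.

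Our main Theorem~\ref{thm:main} shows that it is. Given $\Omega$, $\lambda$ and any smooth linear material, we change the material in an arbitrarily small ball, keeping all hypotheses of \cite{NS} on the coefficients except for the nontrapping condition. The magnetic response stays linear, and the polarization is quadratic for small fields. In this one fixed material every neighborhood of $0$ in $C^\infty(\overline\Omega)$ contains charge-free data whose solution blows up. For data of size $\delta$ in $H^m$ the singularity occurs before the time $\delta^{-1}\abs{\log\delta}^{4m+3}$, whereas every solution of this size exists up to the time $c\delta^{-1}$. So the absorbing boundary gains at most a logarithm over the local theory.

The closest earlier results that we know concern wave equations on spacetimes with stable trapping. Kehle and Moschidis \cite{KM} proved inflation of higher Sobolev norms for small solutions of a quasilinear cubic equation on Schwarzschild--AdS with a reflecting boundary. Growth of derivatives near a stable photon sphere was observed numerically in \cite{BCPS}. We obtain an actual singularity, and we do so in the presence of strict dissipation. The blow-up of small solutions in free space, see \cite{Jo} and the recent work \cite{KWYY}, has a different cause. There an outgoing wave feels the nonlinearity forever, while our nonlinearity is confined to a small ball.

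The solutions consist of two waves of different polarization which circulate in a toroidal shell. The \emph{pump} is stably trapped and has a small amplitude of order $\sigma$. It modulates the refractive index seen by the \emph{signal}, a much weaker pulse that travels at a node of the pump. The pulse is thereby compressed and amplified at the exponential rate $\sigma$, until its own nonlinearity steepens it. This amplification is known in optics from artificial white-hole horizons \cite{Ph} and luminal modulations \cite{GHP}. Here the modulation is a solution of the same autonomous system, and it has to be kept in resonance with the pulse for arbitrarily long times.

The theorem is reduced to three propositions in Section~\ref{sec:3}. In Section~\ref{sec:4} we construct an approximate solution, in the spirit of nonlinear geometric optics for pulses \cite{HK,AR}. Section~\ref{sec:5} shows that the true solution follows it. As in \cite{LPS,PS,NS} we estimate time derivatives and recover space derivatives by div-curl estimates. Since the pump amplifies errors as well, we need the growth rate of the energies almost exactly, and we get it from the equipartition of electric and magnetic energy. In Section~\ref{sec:6} we exclude a smooth continuation by combining convexity with finite speed of propagation. This idea goes back to John \cite{Jo} and Sideris \cite{Si}, and we use it in the form of the test function method \cite{MP}.

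Our material is anisotropic and is designed for this mechanism. We do not claim blow-up for every trapping material, and the question remains open for the isotropic Kerr law.

\section{Notation, assumptions and auxiliary results}\label{sec:2}

Throughout, $\Gamma$ is of class $C^\infty$, and $\lambda\in C^\infty(\Gamma,\Rsym)$ is positive definite with $\lambda\nu^\perp\subseteq\nu^\perp$. We set $\epsd(x,E)=\partial_E(\epsilon(x,E)E)$ and $\TT=\R/2\pi\mathbb Z$.

We use the following case of Theorem~6.4 of \cite{SS}. Let $\epsd$ and $\mu$ be smooth, symmetric and uniformly positive definite, and let $E^{(0)},H^{(0)}\in C_c^\infty(\Omega)^3$. Such data fulfill the compatibility conditions of all orders. For each $m\ge3$ there is then a unique maximal solution of \eqref{eq:mx1}, \eqref{eq:mx3}, \eqref{eq:mx4} in $\bigcap_{j=0}^mC^j([0,\Tmax),H^{m-j}(\Omega)^6)$ with tangential traces in $H^m$ on bounded time intervals. Moreover,
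\begin{equation}\label{eq:criterion}
 \Tmax<\infty\quad\Longrightarrow\quad \limsup_{t\to\Tmax}\norm{(E,H)(t)}_{W^{1,\infty}(\Omega)}=\infty .
\end{equation}
Thus $\Tmax$ does not depend on $m$ and the solution is smooth. It satisfies \eqref{eq:mx2} if the data do.

\subsection*{The material laws}
Let $\epsilon_*,\mu_*\in C^\infty(\overline\Omega,\Rsym)$ be positive definite, and let $B\subseteq\Omega$ be an open ball, which we center at $0$. For a small $d>0$ the formula
\[
 x=d\big((10+(5+y)\cos\theta)\cos\varphi,\ (10+(5+y)\cos\theta)\sin\varphi,\ (5+y)\sin\theta\big)
\]
defines positively oriented coordinates $(\theta,y,\varphi)\in\TT\times[-4,4]\times\TT$ on a shell in $B$. Let $\mathsf J$ be the Jacobian matrix of this map. We transform $E$ and $H$ by $\mathsf J^\intercal$, and the fluxes $\epsilon E$ and $\mu H$ by $(\det\mathsf J)\mathsf J^{-1}$. Then \eqref{eq:mx1} and \eqref{eq:mx2} keep their Cartesian form. The indices $1,2,3$ always refer to these transformed components. We put $K=\{\abs y<1/10\}$ and $\tau=10^{-3}$, and we fix the following smooth functions.
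\begin{itemize}[label=--,leftmargin=*]
\item $\chi\in C_c^\infty(-1,1)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $[-2/3,2/3]$.
\item $\alpha_1,\beta_1\colon\TT\to[0,1]$ are such that $\beta_1=1$ on $\{\abs{\theta-\pi}\le\tau\}$, $\beta_1$ is supported in $\{\abs{\theta-\pi}\le2\tau\}$, $\alpha_1$ vanishes on the latter arc, and the mean value of $\alpha_1$ is at least $0.99$. We set $\alpha=\alpha_1(\theta)\chi(10y)$ and $\beta=\beta_1(\theta)\chi(10y)$.
\item $\rho\colon\R\to(0,\infty)$ equals $(10-y^2)/9$ on $[-3,3]$ and is constant for $\abs y\ge4$.
\item $N\colon\R\to[0,\infty)$ is convex, $N(z)=z^2$ near $0$, and $\abs{N'}\le1/4$.
\item $P\in C_c^\infty(\R^2)$ satisfies $P(p,v)=pv^2/2$ near $0$, and its Hessian has norm at most $1/4$. (Cut off $pv^2/2$ in a small disc.)
\end{itemize}
In the shell coordinates we define
\begin{equation}\label{eq:law}
 \widetilde W=\tfrac12\abs E^2+\alpha P(E_2,E_3)-\beta\int_0^{E_3}N(z)\dd z,\qquad \widetilde\mu=\diag(1,1,\rho(y)).
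\end{equation}
The Hessian of $\widetilde W$ in $E$ lies between $3/4$ and $5/4$. Take a cutoff $0\le\chi_0(y)\le1$ which equals $1$ for $\abs y\le3$ and is supported in $\{\abs y<4\}$. On $\overline\Omega$ we set
\[
 W=\chi_0\frac{\widetilde W(\cdot,\mathsf J^\intercal E)}{\det\mathsf J}+\frac{1-\chi_0}2\,\epsilon_*E\cdot E,\qquad
 \mu=\chi_0\frac{\mathsf J\widetilde\mu\mathsf J^\intercal}{\det\mathsf J}+(1-\chi_0)\mu_*,
\]
and $\epsilon(x,E)=\int_0^1\nabla_E^2W(x,zE)\dd z$. Then $\epsilon E=\nabla_EW$ and $\epsd=\nabla_E^2W$, so that $\epsilon$, $\epsd$ and $\mu$ are symmetric, bounded and uniformly positive definite. With $\epsilon_0=\epsilon(\cdot,0)$ we have
\begin{equation}\label{eq:quadratic}
 \epsilon(x,E)E=\epsilon_0(x)E+Q_x(E,E)\qquad\text{if $\abs E$ is small or $x\notin K$.}
\end{equation}
Here $Q_x$ is symmetric and bilinear, and it has compact support in $K$. For $\abs y\le3$, in the shell coordinates $\epsilon_0$ is the identity and
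\begin{equation}\label{eq:Q}
 Q(E,E)=\big(0,\ \tfrac12\alpha E_3^2,\ \alpha E_2E_3-\beta E_3^2\big).
\end{equation}

\subsection*{The parameters}
We fix an integer $m\ge3$, the number $L=m+20$, and a constant $\vartheta\in(0,1/2]$ to be chosen in Section~\ref{sec:6}. The parameter $\sigma>0$ is always assumed to be sufficiently small. We write $X\lesssim Y$ for $X\le CY$, and
\[
 X\lp Y\qquad\text{for}\qquad X\le C\sigma^{-C}Y .
\]
The constants $C$ may depend on the material, on $m$, on $\vartheta$ and on the order of the derivatives involved, but not on $\sigma$ or on the variables.

Let $k$ be the smallest integer in $3+12\N$ with $k\ge\abs{\log\sigma}^4$. Lemma~\ref{lem:hermite} provides a function $U$ with $U(0)=1$ and
\begin{equation}\label{eq:U}
 U''+k^2(\rho-1)U=0\qquad\text{on }[-3,3].
\end{equation}
For $\theta\ge-1$ we introduce the frequencies
\[
 \omega_0=\exp\big(\abs{\log\sigma}^2\big),\quad
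 \omega(\theta,y)=\omega_0\exp\Big(\sigma U(y)\int_{-1}^\theta\alpha_1\Big),\quad \omega(\theta)=\omega(\theta,0).
\]
Let $T$ be the smallest number in $\pi+2\pi\N$ with $\omega(T)\ge\omega_0^L$, and set
\[
 \Lambda=\omega(T)\in[\omega_0^L,2\omega_0^L],\qquad \sigma_1=1.01\,\sigma,\qquad M(t)=\omega_0^2\,\e^{\sigma_1t}.
\]
Since $0.99\,\theta-C\le\int_{-1}^\theta\alpha_1\le\theta+1$, we have
\begin{equation}\label{eq:parameters}
 \sigma^{-1}\le T\lesssim\sigma^{-1}\abs{\log\sigma}^2,\qquad M(t)\ge\tfrac12\omega_0\,\omega(t),\qquad M(T)\le\Lambda^{11/10}.
\end{equation}
Indeed, $M(T)\lesssim\omega_0\Lambda^{1.03}\le\Lambda^{1.08}$. Note that $k\lp1$ and $T\lp1$, and that every positive power of $\omega_0$ dominates every power of $1/\sigma$.

\subsection*{The pump wave}
We define
\begin{equation}\label{eq:pump}
\begin{gathered}
 p_0=2\sigma k^{-2}\chi(y/3)U(y)\cos k(t-\theta),\\
 E^{\rm p}=(\partial_yp_0,-\partial_\theta p_0,0),\qquad H^{\rm p}=(0,0,\partial_tp_0).
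\end{gathered}
\end{equation}
By \eqref{eq:U} these fields solve the linear Maxwell system for $\abs y\le2$. Lemma~\ref{lem:hermite} yields
\begin{equation}\label{eq:pumpbounds}
 \norm{(E^{\rm p},H^{\rm p})(0)}_{H^m}\lesssim\sigma k^m,\qquad
 \abs{\partial^\gamma_{t,x}E^{\rm p}}\lesssim\sigma k^{\abs\gamma}.
\end{equation}
On $K$ we have $\partial_tE^{\rm p}_2=-2\sigma U\cos k(t-\theta)$ and $\abs U\le1.01$. Thus \eqref{eq:Q} implies
\begin{equation}\label{eq:rate}
 \abs{Q(\partial_tE^{\rm p},v)\cdot v}\le\sigma_1\,\epsilon_0v\cdot v\qquad\text{for }v\in\R^3 .
\end{equation}

\section{Main result}\label{sec:3}

We formulate the theorem and the three propositions on which it rests. The theorem is deduced from them at the end of this section.

\begin{Theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be a bounded domain with smooth boundary, and let $\lambda$ be as in Section~\ref{sec:2}. Let $\epsilon_*,\mu_*\in C^\infty(\overline\Omega,\Rsym)$ be positive definite, and let $B\subseteq\Omega$ be an open ball. Then there are $\epsilon\in C^\infty(\overline\Omega\times\R^3,\Rsym)$ and $\mu\in C^\infty(\overline\Omega,\Rsym)$ with the following properties.
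\begin{enumerate}[label=\alph*),leftmargin=*]
\item We have $\epsilon=\epsilon_*$ and $\mu=\mu_*$ outside $B$. The matrices $\epsilon$, $\epsd$ and $\mu$ are symmetric, bounded and uniformly positive definite, and $\epsilon(x,E)E$ is a polynomial of degree at most two in $E$ for small $\abs E$.
\item For every $m\ge3$ and all sufficiently small $\delta>0$ there are $E^{(0)},H^{(0)}\in C_c^\infty(B)^3$ with
\[
 \div\big(\epsilon(\cdot,E^{(0)})E^{(0)}\big)=\div\big(\mu H^{(0)}\big)=0,\qquad \norm{(E^{(0)},H^{(0)})}_{H^m(\Omega)}\le\delta,
\]
such that the solution of \eqref{eq:mx1}--\eqref{eq:mx4} satisfies
\[
 \Tmax\le\delta^{-1}\abs{\log\delta}^{4m+3},\qquad \limsup_{t\to\Tmax}\norm{(E,H)(t)}_{W^{1,\infty}(\Omega)}=\infty .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
a) The lifespan bound is optimal up to the logarithm. Let $z(t)$ be the sum of the squared norms of $\partial_t^j(E,H)(t)$ in $H^{3-j}$ for $j\le3$. Propositions~3.2 and 3.4 of \cite{NS} do not use \eqref{eq:nontrapping}, and they give $z(t)\lesssim z(0)+\int_0^tz^{3/2}$ as long as $z$ is small. Hence $\Tmax\ge c/\delta$ for all compatible, charge-free data of small size $\delta$ in $H^3$.

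b) The boundary enters the proof only through the local theory and through the sign of the boundary term in the energy identity. With the local theory from \cite{Ma}, the same proof applies to the Cauchy problem on $\R^3$ with vacuum outside $B$.

c) The shape of $N$ and $P$ away from $0$ serves to keep the system hyperbolic for all fields. If \eqref{eq:quadratic} is imposed for all $E$, the theorem shows that the solution either blows up or leaves a fixed neighborhood of $E=0$ within the stated time.
\end{Remark}

The first proposition adds a signal to the pump. At time $T$ the signal has formed a ramp of length $\ell$ whose slope $b/\ell$ is large if $\vartheta$ is small. We set
\[
 \ell=\frac{\vartheta\sigma}{2\Lambda}.
\]

\begin{Proposition}\label{prop:approx}
There are smooth fields $E^{\rm s},H^{\rm s}$ on $[0,T]\times\overline\Omega$, supported in $\{\abs y\le\sigma\}$, such that the following holds for $(E^{\rm a},H^{\rm a})=(E^{\rm p}+E^{\rm s},H^{\rm p}+H^{\rm s})$.
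\begin{enumerate}[label=\alph*),leftmargin=*]
\item The fields $(E^{\rm a},H^{\rm a})$ satisfy \eqref{eq:mx2}. The residual
\[
 r=(r^E,r^H)=\big(\partial_t(\epsilon(\cdot,E^{\rm a})E^{\rm a})-\curl H^{\rm a},\ \mu\partial_tH^{\rm a}+\curl E^{\rm a}\big)
\]
is bounded by $\abs{\partial^\gamma_{t,x}r}\lp\Lambda^{-4}\omega(t)^{1+\abs\gamma}$ for all $\gamma\in\N_0^4$.
\item We have $\abs{\partial^\gamma_{t,x}(E^{\rm s},H^{\rm s})}\lp\Lambda^{-2}\omega(t)^{1+\abs\gamma}$ and $\abs{\partial_tE^{\rm s}}\lesssim(1+T-t)^{-1}$.
\item At time $T$ the signal vanishes for $\pi\le\theta\le\pi+1$, and $\norm{(E^{\rm s},H^{\rm s})(T)}_{L^2}\lp\Lambda^{-3/2}$. There is a number $b$ with $c_0\ell/\vartheta\le b\le C\ell$, where $c_0>0$ does not depend on $\vartheta$ or $\sigma$, such that
\[
 \min\{E^{\rm s}_3,-H^{\rm s}_2\}\ge b\Big(\frac s{16\ell}-C\sigma\Big)
\]
for $t=T$, $\theta=\pi-s$, $0\le s\le\ell$ and $\abs y\le\sigma/2$.
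\end{enumerate}
\end{Proposition}

From now on $(E,H)$ denotes the solution of \eqref{eq:mx1}--\eqref{eq:mx4} with the data $(E^{\rm a},H^{\rm a})(0)$, and
\[
 (e,h)=(E-E^{\rm a},H-H^{\rm a}).
\]
The second proposition implies that the error at time $T$ is much smaller than the height $b$ of the ramp, which is of order $\sigma/\Lambda$.

\begin{Proposition}\label{prop:error}
If $\Tmax>T$, then
\[
 \sum_{\abs\gamma\le3}M(T)^{-\abs\gamma}\norm{\partial_x^\gamma(e,h)(T)}_{L^2(K)}\le M(T)^{-3/2}\Lambda^{-6/5}.
\]
\end{Proposition}

The third one says that the ramp breaks shortly afterwards.

\begin{Proposition}\label{prop:breakdown}
If $\vartheta$ is fixed small enough, then $\Tmax\le T+\tau/4$ for all sufficiently small $\sigma$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The material from Section~\ref{sec:2} has property a), and it does not depend on $m$ or $\sigma$. The data $(E^{\rm a},H^{\rm a})(0)$ belong to $C_c^\infty(B)$ and are charge-free. By Proposition~\ref{prop:approx}~b) the signal satisfies $\norm{(E^{\rm s},H^{\rm s})(0)}_{H^m}\lp\omega_0^{m+1-2L}\le\omega_0^{-1}$. In view of \eqref{eq:pumpbounds}, the $H^m$-norm of the data is thus at most $C\sigma\abs{\log\sigma}^{4m}$. Take $\sigma=\delta\abs{\log\delta}^{-4m-1/2}$. For small $\delta$ this norm is then less than $\delta$. Proposition~\ref{prop:breakdown} and \eqref{eq:parameters} yield $\Tmax\le C\delta^{-1}\abs{\log\delta}^{4m+5/2}$, and \eqref{eq:criterion} completes the proof.
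\end{proof}

\section{Construction of the approximate solution}\label{sec:4}

In this section we prove Proposition~\ref{prop:approx}.

\subsection*{Reduction to two potentials}
We look for scalar functions $a$ and $p$ of $(t,\theta,y)$, supported in $\{\abs y\le\sigma\}$, where $\alpha=\alpha_1$ and $\beta=\beta_1$. With $q=\frac12\alpha(\partial_ta)^2$ we set
\begin{equation}\label{eq:ansatz}
 E^{\rm s}=(\partial_yp,\ -\partial_\theta p-q,\ \partial_ta),\qquad H^{\rm s}=(-\partial_ya,\ \partial_\theta a,\ \partial_tp).
\end{equation}
These fields will be small, so that \eqref{eq:quadratic} applies. The first two components of $\epsilon E^{\rm a}$ are then $\partial_y(p_0+p)$ and $-\partial_\theta(p_0+p)$. Consequently \eqref{eq:mx2} holds, and only the third components of $r^E$ and $r^H$ can be nonzero. The pump contributes $(\rho\partial_t^2-\partial_\theta^2-\partial_y^2)p_0$ to $r^H_3$. By \eqref{eq:U} and Lemma~\ref{lem:hermite}, each derivative of this term is bounded by $Ck^C\e^{-k/8}\le\Lambda^{-4}$. We omit it from now on.

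We lift $\theta$ to the real line and use the variables $(\theta,y,s)$ with the retarded time $s=t-\theta$. So $\partial_t$ becomes $\partial_s$, and $\partial_\theta$ becomes $\partial_\theta-\partial_s$. Subscripts $\theta,y,s$ denote derivatives in the new variables. Since $E_2^{\rm p}=-2\sigma k^{-1}U\sin ks$, the two remaining residuals are
\begin{align}
 r_3^E&=2\partial_s\big(\cT a-\tfrac12\beta a_s^2\big)+\cR a+\partial_s\big(\alpha a_s(p_s-p_\theta-q)\big),\label{eq:rE}\\
 r_3^H&=(\rho-1)p_{ss}+2p_{\theta s}-p_{\theta\theta}-p_{yy}+q_s-q_\theta,\label{eq:rH}
\end{align}
where $q=\frac12\alpha a_s^2$ and
\[
 \cT=\partial_\theta-\sigma\alpha Us\,\partial_s,\qquad \cR a=\partial_s(\gamma_0a_s)-a_{\theta\theta}-a_{yy},\qquad \gamma_0=2\sigma k^{-1}\alpha U(ks-\sin ks).
\]
In the variables $(\theta,y,\zeta)$ with $\zeta=\omega(\theta,y)s$, the operator $\cT$ is just $\partial_\theta$. By Lemma~\ref{lem:hermite} and \eqref{eq:parameters} we have
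\begin{equation}\label{eq:omega-y}
 \big(1-Ck^2\sigma^2\abs{\log\sigma}^2\big)\,\omega(\theta)\le\omega(\theta,y)\le\omega(\theta)\qquad\text{for }\abs y\le\sigma,\ \theta\le T.
\end{equation}

The amplitude $\kappa$ of the signal is determined by
\begin{equation}\label{eq:g}
 g(\theta,y)\coloneqq\kappa\int_{-1}^\theta\omega(\theta',y)^2\beta_1(\theta')\dd\theta',\qquad g(T,0)=1-\vartheta\sigma .
\end{equation}
We have $\Lambda\e^{-\sigma(T-\theta)}\le\omega(\theta)\le C\Lambda\e^{-0.99\sigma(T-\theta)}$, and $\beta_1$ has positive mean. Therefore
\begin{equation}\label{eq:kappa}
 C_0^{-1}\sigma\Lambda^{-2}\le\kappa\le C_0\sigma\Lambda^{-2}
\end{equation}
with a constant $C_0$ that does not depend on $\vartheta$. In particular, $\kappa\omega(\theta)^2\lesssim\sigma$.

\subsection*{The profile and the function classes}
Let $n=2L$. We say that a function of one variable has $j$ vanishing moments if it is orthogonal to all polynomials of degree less than $j$.

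\begin{Lemma}\label{lem:profile}
There are $R>0$, independent of $\sigma$, and $\Phi\in C^\infty(\R)$ with support in $[0,R]$ and $n^2$ vanishing moments such that $\abs{\Phi''}\le1$, $\Phi''\ge0$ on $[0,1]$, $\Phi''=1$ on $[\sigma^2,1]$, and all derivatives of $\Phi$ are $\lp1$.
\end{Lemma}

\begin{proof}
Take a smooth $0\le\phi\le1$ which is supported in $[0,2]$, equals $1$ on $[\sigma^2,1]$, and has derivatives $\lp1$. Its moments $m_j=\int z^j\phi\dd z$ are at most $2^{j+1}$. Choose $\phi_j\in C_c^\infty(\frac12,1)$ with $\int z^i\phi_j\dd z=\delta_{ij}$ for $0\le i,j\le n^2+1$. For a large fixed $R$, the function $\phi-\sum_jm_jR^{-j-1}\phi_j(\cdot/R)$ is bounded by $1$ and has $n^2+2$ vanishing moments. We integrate it twice from $0$.
\end{proof}

From now on $\omega$ stands for $\omega(\theta)$ in all bounds. For a weight $w=\kappa^i\omega^j$, let $\cO(w)$ be the class of smooth functions $f$ of $\theta\in[-1,T]$, $y\in\R$ and $s\le1$ which are supported in $\{\abs y\le\sigma,\ s\ge0\}$ and satisfy
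\[
 \abs{\partial_\theta^{l_1}\partial_y^{l_2}\partial_s^{l_3}f}\lp w\,\omega^{l_3}\qquad\text{for all }l_1,l_2,l_3\in\N_0 .
\]
The subclass $\cS(w)$ consists of those $f$ that vanish for $\zeta\ge R$. The derivatives of $\log\omega(\theta,y)$ are $\lp1$. So a function with such a support belongs to $\cS(w)$ if and only if all its derivatives in the variables $(\theta,y,\zeta)$ are $\lp w$.

Weights multiply under products, and $\partial_\theta$, $\partial_y$ preserve both classes. The operator $\partial_s$ multiplies the weight by $\omega$. On $\cS(w)$, multiplication by $s$ divides it by $\omega$. Hence $\cR$ preserves $\cS(w)$. For $Jf=\int_0^sf\dd s'$ we have
\[
 J\colon\cS(w)\to\cO(w/\omega),\qquad J\colon\cO(w)\to\cO(w).
\]
If $f\in\cS(w)$, then $Jf$ is independent of $s$ for $\zeta\ge R$, and it vanishes there if $\int f\dd s=0$. We will freely use $T\lp1$ and $\kappa\omega^2\le1$.

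\subsection*{The leading term}
Put $A_0(y,z)=\chi(y/\sigma)\Phi(z)$ and $a_0=\kappa A_0(y,\zeta)\in\cS(\kappa)$, so that $\cT a_0=0$. By \eqref{eq:omega-y} and \eqref{eq:g}, for $\abs y\le\sigma$ the map
\begin{equation}\label{eq:char}
 z\mapsto\zeta=z-g(\theta,y)\,\partial_zA_0(y,z)
\end{equation}
has a derivative of at least $1-g(\theta,0)\ge\vartheta\sigma$. It is thus a diffeomorphism of $\R$, equal to the identity outside $[0,R]$. On $[0,R]$ all derivatives of this map and of its inverse are $\lp1$, including those in $\theta$ and $y$. We define
\[
 \widehat a=\kappa A,\qquad A(\theta,y,\zeta)=A_0(y,z)-\tfrac12g\,\big(\partial_zA_0(y,z)\big)^2 .
\]
Differentiation gives $\partial_\zeta A=\partial_zA_0(y,z)$ and $\partial_\theta A=\frac12(\partial_\theta g)(\partial_\zeta A)^2$. Moreover, $A-A_0(y,\zeta)$ is the product of $g$ and a function with derivatives $\lp1$, and all derivatives of $g$ are $\lp\kappa\omega^2$. It follows that
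\begin{equation}\label{eq:HJ}
 \cT\widehat a=\tfrac12\beta\widehat a_s^{\,2},\qquad\widehat a\in\cS(\kappa),\qquad\widehat a-a_0\in\cS(\kappa^2\omega^2).
\end{equation}

We also need a bound without any loss of powers of $\sigma$. Since $\beta_1$ is periodic and equals $1$ near $T$, we have $\int_\theta^T\beta_1\ge c(T-\theta)$. Hence $1-g(\theta,0)\ge\vartheta\sigma+c\kappa\omega^2(T-\theta)$, and
\begin{equation}\label{eq:lipschitz}
 \abs{\widehat a_{ss}}\le\frac{\kappa\omega^2}{1-g(\theta,0)}\lesssim\frac1{1+T-\theta}.
\end{equation}

\subsection*{The correctors}
We first solve \eqref{eq:rH} approximately, for a given $a$.

\begin{Lemma}\label{lem:p}
Let $a_s\in\cS(\kappa\omega)$ and set
\[
 p=-\frac{Jq}{\rho-1}+\frac{\rho+1}{(\rho-1)^2}\,J^2q_\theta .
\]
Then $p$, $r_3^H$ and $r_3^E-\cF(a)$ belong to $\cO(\kappa^2\omega)$, where
\[
 \cF(a)=2\partial_s\big(\cT a-\tfrac12\beta a_s^2\big)+\cR a-\partial_s(\gamma_1a_s^3),\qquad\gamma_1=\frac{\alpha^2\rho}{2(\rho-1)} .
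\]
\end{Lemma}

\begin{proof}
We have $\rho-1\ge1/10$ for $\abs y\le\sigma$, and $q\in\cS(\kappa^2\omega^2)$. So $Jq$, $Jq_\theta$ and $J^2q_\theta$ belong to $\cO(\kappa^2\omega)$. Inserting $p$ into \eqref{eq:rH}, the terms with $q_s$ and $q_\theta$ cancel and leave
\[
 r_3^H=2\frac{\rho+1}{(\rho-1)^2}Jq_{\theta\theta}-p_{\theta\theta}-p_{yy}\in\cO(\kappa^2\omega).
\]
Moreover, $p_s-p_\theta-q+\rho q/(\rho-1)$ lies in $\cO(\kappa^2\omega)$. The last term in \eqref{eq:rE} thus differs from $-\partial_s(\gamma_1a_s^3)$ by an element of $\cS(\kappa^3\omega^3)\subseteq\cO(\kappa^2\omega)$.
\end{proof}

It remains to make $\cF(a)$ small.

\begin{Lemma}\label{lem:a}
There are $a'\in\cS(\kappa/\omega)$ and $a''\in\cO(\kappa^2\omega)$ with $a''_s\in\cS(\kappa^2\omega^2)$ such that $\cF(\widehat a+a'+a'')\in\cO(\kappa^2\omega)$.
\end{Lemma}

\begin{proof}
1) \emph{Linear correctors.} Let $\cR_n$ arise from $\cR$ by replacing $\gamma_0$ with its Taylor polynomial of degree $n+1$ at $s=0$. Then $\cR-\cR_n$ maps $\cS(w)$ into $\cS(w\omega^{-n})$. The operator $\cR_n$ lowers the number of vanishing moments in $s$ by at most $n-1$, and $J$ lowers it by one. Integration in $\theta$ at fixed $\zeta$ preserves this number. For $j=0,\dots,n-1$ we can thus define $a_{j+1}$ by
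\[
 2\cT a_{j+1}=-J\cR_na_j,\qquad a_{j+1}|_{\theta=T}=0 .
\]
By induction, $a_j$ has at least $n^2-jn$ vanishing moments and belongs to $\cS(\kappa\omega^{-j})$. Here we use that $\omega$ is nondecreasing and that we integrate over $[\theta,T]$. The sum $a'=a_1+\dots+a_n\in\cS(\kappa/\omega)$ satisfies
\begin{equation}\label{eq:linear}
 2\partial_s\cT a'+\cR(a_0+a')=\cR_na_n+(\cR-\cR_n)(a_0+a')\in\cS(\kappa\omega^{-n})\subseteq\cS(\kappa^2),
\end{equation}
because $\omega^{-n}\le\omega_0^{-2L}\lp\kappa$.

2) Let $a^1=\widehat a+a'$. Using \eqref{eq:HJ} we write
\begin{align*}
 \cF(a^1)&=\big[2\partial_s\cT a'+\cR(a_0+a')\big]+\cR(\widehat a-a_0)\\
 &\quad-\partial_s\big(\beta a'_s(2\widehat a_s+a'_s)\big)-\partial_s\big(\gamma_1(a^1_s)^3\big).
\end{align*}
The four terms have the weights $\kappa^2$, $\kappa^2\omega^2$, $\kappa^2\omega^2$ and $\kappa^3\omega^4$. Hence $\cF(a^1)\in\cS(\kappa^2\omega^2)$.

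3) \emph{Nonlinear corrector.} We define $a''$ by
\[
 2\big(\cT-\beta\widehat a_s\partial_s\big)a''=-J\cF(a^1),\qquad a''|_{\theta=-1}=0 .
\]
In the variables $(\theta,y,z)$ from \eqref{eq:char}, the operator in parentheses is $\partial_\theta$. The right-hand side lies in $\cO(\kappa^2\omega)$ and is independent of $s$ for $\zeta\ge R$. Integrating over $[-1,\theta]$, we obtain $a''\in\cO(\kappa^2\omega)$ and $a''_s\in\cS(\kappa^2\omega^2)$. Finally,
\[
 \cF(a^1+a'')=\cR a''-\partial_s\big(\beta a''_s(2a'_s+a''_s)\big)-\partial_s\big(\gamma_1\big[(a^1_s+a''_s)^3-(a_s^1)^3\big]\big).
\]
The first term belongs to $\cO(\kappa^2\omega)$, since $\gamma_0$ vanishes to third order at $s=0$. The others have the weights $\kappa^3\omega^3$ and $\kappa^4\omega^5$, which are at most $\kappa^2\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $a=\widehat a+a'+a''$ and $p$ from Lemma~\ref{lem:p}. For $\zeta\ge R$ the function $a$ is independent of $s$ and $p$ is affine in $s$, and all derivatives of $a$ and $p$ are $\lp\kappa^2\omega$ there. We multiply $a$ and $p$ by $\chi(s)$. This only changes them in this region, so that $r_3^E$ and $r_3^H$ still belong to $\cO(\kappa^2\omega)$. At time $t\in[0,T]$ both potentials are now supported in $t-1\le\theta\le t$. They thus define smooth functions on the shell, and \eqref{eq:ansatz} defines the signal. Because of \eqref{eq:kappa} and $\omega(\theta)\le\omega(t)$, part a) follows.

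The construction also shows that
\begin{equation}\label{eq:leading}
 E^{\rm s}-(0,0,\widehat a_s)\in\cO(\kappa),\qquad H^{\rm s}-(0,-\widehat a_s,0)\in\cO(\kappa).
\end{equation}
Together with \eqref{eq:HJ}, \eqref{eq:lipschitz} and $\kappa\omega\lp\Lambda^{-1}$, this gives part b). At time $T\in\pi+2\pi\N$ the signal vanishes for $s\le0$. It is $\lp\Lambda^{-1}$ on a set of volume $\lesssim\Lambda^{-1}$ and $\lp\Lambda^{-2}$ elsewhere, which yields the $L^2$-bound in c).

Set $b=\kappa\Lambda$. The bounds for $b/\ell$ follow from \eqref{eq:kappa}. Let $\theta=T-s$, $0\le s\le\ell$ and $\abs y\le\sigma/2$. From \eqref{eq:omega-y} and \eqref{eq:g} we infer
\[
 \vartheta\sigma\le1-g\le2\vartheta\sigma,\qquad \tfrac12\Lambda\le\omega(\theta,y)\le\Lambda,\qquad 0\le\zeta\le\tfrac12\vartheta\sigma .
\]
On $[0,1]$ we have $\max\{0,z-\sigma^2\}\le\Phi'(z)\le z$. So \eqref{eq:char} maps $z=1$ to a point $\zeta\ge\vartheta\sigma$, and the preimage $z$ of our $\zeta$ lies in $[0,1]$. It satisfies $\zeta\le2\vartheta\sigma z+\sigma^2$, whence
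\[
 \Phi'(z)\ge\frac{\zeta}{2\vartheta\sigma}-C\sigma\ge\frac s{8\ell}-C\sigma .
\]
Since $\widehat a_s=\kappa\omega(\theta,y)\Phi'(z)\ge\frac12b\,\Phi'(z)$, the last claim follows from \eqref{eq:leading}.
\end{proof}

\section{Proof of Proposition~\ref{prop:error}}\label{sec:5}

We work in Cartesian coordinates and write $M=M(t)$. In this section only, $e_j=\partial_t^je$ and $h_j=\partial_t^jh$. For open sets $O\subseteq\Omega$ we use the weighted norms
\[
 \norm{u}_{O}=\sum_{\gamma\in\N_0^4,\ \abs\gamma\le3}M^{-\abs\gamma}\norm{\partial^\gamma_{t,x}u(t)}_{L^2(O)},
\]
and we set
\[
 \cN=\norm{(e,h)}_K,\qquad Y=\sum_{j=0}^3M^{-j}\norm{(e_j,h_j)(t)}_{L^2(\Omega)},\qquad\varrho=\norm r_\Omega\lp\Lambda^{-4}\omega(t).
\]
The last bound is Proposition~\ref{prop:approx}~a). The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:sobolev}
 \norm{\partial_{t,x}^\gamma e}_{L^\infty(K)}\lesssim M^{3/2+\abs\gamma}\cN\quad(\abs\gamma\le1),\qquad\norm{e_2}_{L^4(K)}\lesssim M^{11/4}\cN .
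\end{equation}
We argue on an interval $[0,t_1]\subseteq[0,T]$ on which
\begin{equation}\label{eq:bootstrap}
 M^{5/2}\cN\le\sigma^2 ,
\end{equation}
and we will improve this bound. On such an interval $\abs E\lesssim\sigma$ on $K$, so that \eqref{eq:quadratic} applies. With $Z=Q(2E^{\rm a}+e,e)$ the error solves
\begin{equation}\label{eq:errorsystem}
\begin{aligned}
 \epsilon_0\partial_te+\partial_tZ-\curl h&=-r^E, &\qquad \div(\epsilon_0e)&=-\div Z,\\
 \mu\partial_th+\curl e&=-r^H, & \div(\mu h)&=0 .
\end{aligned}
\end{equation}
The approximate solution vanishes near $\Gamma$. Hence each pair $(e_j,h_j)$ satisfies \eqref{eq:mx3}.

\medskip
\textit{1) Space derivatives.} By \eqref{eq:pumpbounds} and Proposition~\ref{prop:approx}~b) we have $M^{-\abs\gamma}\abs{\partial^\gamma E^{\rm a}}\lesssim\sigma$. In each term of $\partial^\gamma Q(e,e)$ with $\abs\gamma\le3$, one factor carries at most one derivative. Since $Z$ is supported in $K$, \eqref{eq:sobolev} and \eqref{eq:bootstrap} imply
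\begin{equation}\label{eq:Z}
 \norm Z_\Omega\lesssim\sigma\cN .
\end{equation}
For $O\Subset O'\subseteq\Omega$ and $l\ge1$, interior elliptic regularity yields
\[
 \norm u_{H^l(O)}\lesssim\norm{\curl u}_{H^{l-1}(O')}+\norm{\div(\epsilon_0u)}_{H^{l-1}(O')}+\norm u_{L^2(O')},
\]
and the same holds for $\mu$. Take open sets $K=O_3\Subset O_2\Subset O_1\Subset O_0=\Omega$. For $l\ge1$ and $j+l\le3$, we apply this estimate to $e_j$ and $h_j$ and insert \eqref{eq:errorsystem}. It follows that
\[
 M^{-j-l}\norm{(e_j,h_j)}_{H^l(O_l)}\lesssim M^{-j-l}\norm{(e_{j+1},h_{j+1})}_{H^{l-1}(O_{l-1})}+\norm Z_\Omega+\varrho+Y .
\]
By induction on $l$ we get $\cN\lesssim Y+\varrho+\sigma\cN$, and so
\begin{equation}\label{eq:elliptic}
 \cN\lesssim Y+\varrho .
\end{equation}

\textit{2) Time derivatives.} We have $\epsd=\epsd(\cdot,E)=\epsilon_0+2Q(E,\cdot)$. For $0\le j\le3$, differentiation of \eqref{eq:errorsystem} leads to
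\begin{equation}\label{eq:differentiated}
\begin{aligned}
 \epsd\partial_te_j+2(j+1)Q(\partial_tE^{\rm a},e_j)-\curl h_j&=-\partial_t^jr^E-F_j,\\
 \mu\partial_th_j+\curl e_j&=-\partial_t^jr^H,
\end{aligned}
\end{equation}
where
\[
 F_j=2\sum_{i=2}^{j+1}\binom{j+1}iQ(\partial_t^iE^{\rm a},e_{j+1-i})+\sum_{i=1}^j\binom{j+1}iQ(e_i,e_{j+1-i}).
\]
Since $\abs{\partial_t^iE^{\rm a}}\lp\omega(t)^{i-1}$ and $\omega(t)/M\le2/\omega_0$, the first sum has an $L^2$-norm of at most $\sigma^2M^jY$. In the second sum, either one factor is $e_1$ or both are $e_2$. By \eqref{eq:sobolev} its norm is $\lesssim M^{j+5/2}\cN^2\le\sigma^2M^j\cN$. Thus $\norm{F_j}_{L^2}\lesssim\sigma^2M^j(Y+\varrho)$.

Set $\cE_j=\int_\Omega(\epsd e_j\cdot e_j+\mu h_j\cdot h_j)\dd x$. We multiply \eqref{eq:differentiated} by $(e_j,h_j)$ and integrate. The boundary term is $-\int_\Gamma\lambda(e_j\times\nu)\cdot(e_j\times\nu)\le0$. The terms with $Q$ add up to
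\[
 \int_\Omega\big[Q(\partial_te,e_j)-(2j+1)Q(\partial_tE^{\rm p}+\partial_tE^{\rm s},e_j)\big]\cdot e_j\dd x .
\]
Fix $f\in C_c^\infty(\Omega)$ with $0\le f\le1$ and $f=1$ on $K$. Using \eqref{eq:rate}, Proposition~\ref{prop:approx}~b) and $\abs{\partial_te}\lesssim\sigma^2$ on $K$, we arrive at
\begin{equation}\label{eq:energy}
 \tfrac12\cE_j'\le(2j+1)\sigma_1\int_\Omega f\epsilon_0e_j\cdot e_j\dd x+CM^{2j}\mathcal D,
\end{equation}
where
\[
 \mathcal D=\Big(\frac1{1+T-t}+\sigma^2\Big)Y^2+\varrho Y .
\]

\textit{3) Equipartition.} It would be too crude to bound the integral in \eqref{eq:energy} by $\cE_j$ if $j\ge1$. We gain a factor $1/2$ by means of
\[
 I_j=\int_\Omega f\mu h_j\cdot h_{j-1}\dd x\quad(1\le j\le3),\qquad I_0=0 .
\]
We differentiate $I_j$, insert the equation for $\partial_th_j$, integrate by parts, and insert the expression for $\curl h_{j-1}$ from \eqref{eq:errorsystem}. This gives
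\begin{multline*}
 \int_\Omega f(\epsilon_0e_j\cdot e_j-\mu h_j\cdot h_j)\dd x+I_j'\\
 =-\int_\Omega\big[fe_j\cdot(\partial_t^jZ+\partial_t^{j-1}r^E)+e_j\cdot(\nabla f\times h_{j-1})+f\,\partial_t^jr^H\cdot h_{j-1}\big]\dd x .
\end{multline*}
By \eqref{eq:Z} and \eqref{eq:elliptic}, the modulus of the right-hand side is $\lesssim M^{2j}(\sigma Y^2+\varrho Y)$. Since $\abs{\epsd-\epsilon_0}\lesssim\sigma$, inequality \eqref{eq:energy} improves to
\begin{equation}\label{eq:energy2}
 \tfrac12\big(\cE_j+(2j+1)\sigma_1I_j\big)'\le\big(j+\tfrac12\big)\sigma_1\cE_j+CM^{2j}\mathcal D\qquad(1\le j\le3).
\end{equation}
We now define
\[
 \cE^2=\sum_{j=0}^3M^{-2j}\big(\cE_j+(2j+1)\sigma_1I_j\big).
\]
Because of $\abs{I_j}\lesssim M^{2j-1}Y^2$, the quantities $\cE$ and $Y$ are equivalent. The weight $M^{-2j}$ decays at the rate $2j\sigma_1$, which cancels the term $j\sigma_1\cE_j$ in \eqref{eq:energy2}. Together with \eqref{eq:energy} for $j=0$, we obtain
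\begin{equation}\label{eq:gronwall}
 \tfrac12(\cE^2)'\le\Big(\sigma_1+\frac C{1+T-t}+C\sigma^2\Big)\cE^2+C\varrho\,\cE .
\end{equation}

\textit{4) Conclusion.} At $t=0$ we have $e=h=0$. The equations \eqref{eq:differentiated} at $t=0$ then determine $(e_j,h_j)(0)$ successively for $j=1,2,3$. By Proposition~\ref{prop:approx} they give $\abs{\partial_x^\gamma(e_j,h_j)(0)}\lp\Lambda^{-4}\omega_0^{j+\abs\gamma}$. Hence $\cN(0)+Y(0)\lp\Lambda^{-4}$, and \eqref{eq:bootstrap} holds strictly at $t=0$.

We have $\exp(C\log(1+T)+C\sigma^2T)\lp1$ and $\e^{\sigma_1(t-t')}=M(t)/M(t')$. So \eqref{eq:gronwall} and Gronwall's inequality yield
\[
 \cE(t)\lp\frac{M(t)}{M(0)}\Lambda^{-4}+\int_0^t\frac{M(t)}{M(t')}\,\omega(t')\Lambda^{-4}\dd t'\lp M(t)\Lambda^{-4}.
\]
By \eqref{eq:elliptic} the same bound holds for $\cN$. Using $M\le\Lambda^{11/10}$, we conclude that
\[
 M^{5/2}\cN\lp\Lambda^{-3/20},\qquad M^{3/2}\cN\lp\Lambda^{-5/4}\qquad\text{on }[0,t_1].
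\]
For small $\sigma$ the first estimate is strictly stronger than \eqref{eq:bootstrap}. By continuity we can thus take $t_1=T$, and the second estimate gives the assertion.\qed

\section{Proof of Proposition~\ref{prop:breakdown}}\label{sec:6}

Suppose that $\Tmax>T+t_*$, where $t_*=\tau/4$. We return to the shell coordinates and shift time by $T$, so that $t\in[0,t_*]$. We write $\xi=\theta-\pi$, $s=t-\xi$ and $M=M(T)$. The notation $o(b)$ refers to $\sigma\to0$ and is uniform in $t$. Recall that $b$ and $\ell$ are both comparable to $\sigma/\Lambda$.

On the sets $D(t)=\{(\xi,y,\varphi)\mid\abs{(\xi,y)}\le\tau-2t\}$ we have $\alpha=0$ and $\beta=1$. There the pump solves the linear system, and $E^{\rm p}_3=0$. By \eqref{eq:law} the difference $(v,w)=(E-E^{\rm p},H-H^{\rm p})$ thus solves
\begin{equation}\label{eq:local}
 \partial_t\big(v_1,v_2,v_3-N(v_3)\big)=\curl w,\qquad\widetilde\mu\,\partial_tw=-\curl v,
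\end{equation}
whatever the size of the fields may be. At $t=0$ it is the sum of the signal and the error. Proposition~\ref{prop:error} and the Gagliardo--Nirenberg inequality bound the latter by $C\Lambda^{-6/5}$ on $K$.

\medskip
\textit{1) An $L^2$-bound.} The system \eqref{eq:local} conserves the energy with density
\[
 \tfrac12(v_1^2+v_2^2)+\int_0^{v_3}z\big(1-N'(z)\big)\dd z+\tfrac12\widetilde\mu w\cdot w\ \ge\ \tfrac38\abs{(v,w)}^2
\]
and flux $v\times w$. The flux is at most twice the density, so that the energy in $D(t)$ does not increase. Propositions~\ref{prop:approx}~c) and \ref{prop:error} then yield
\begin{equation}\label{eq:L2}
 \norm{(v,w)(t)}_{L^2(D(t))}\lp\Lambda^{-3/2}.
\end{equation}

\textit{2) The region ahead of the ramp.} We claim that
\begin{equation}\label{eq:quiet}
 \abs{(v,w)}\lesssim\Lambda^{-6/5}\qquad\text{on }D(t)\cap\{s\le-\ell\}.
\end{equation}
Multiply the error $(e,h)$ at time $T$ by a fixed cutoff which equals $1$ on $D(0)$ and is supported in $K\cap\{\abs\xi<1\}$. Let $\widetilde u=(\widetilde v,\widetilde w)$ solve the symmetric hyperbolic system \eqref{eq:local} on $\R^2\times\TT$ with these data. By the classical theory, see Chapter~2 of \cite{Ma}, $\widetilde u$ exists as long as its Lipschitz norm stays bounded. Moreover, as long as $\abs{\widetilde u}\le1$, the weighted norm $\mathsf n=\sum_{l\le3}M^{-l}\norm{\widetilde u}_{H^l}$ obeys
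\[
 \mathsf n(t)\lesssim\mathsf n(0)+\int_0^t\big(1+\norm{\nabla\widetilde u}_\infty\big)\mathsf n\dd t'.
\]
We have $\norm{\widetilde u}_\infty\lesssim M^{3/2}\mathsf n$ and $\norm{\nabla\widetilde u}_\infty\lesssim M^{5/2}\mathsf n$. Proposition~\ref{prop:error} gives $M^{3/2}\mathsf n(0)\lesssim\Lambda^{-6/5}$, and so $M^{5/2}\mathsf n(0)\lesssim\Lambda^{-1/10}$. A continuity argument shows that $\widetilde u$ exists on $[0,1]$ with $\abs{\widetilde u}\lesssim\Lambda^{-6/5}$.

The difference $u=(v,w)-\widetilde u$ vanishes on $D(0)\cap\{\xi\ge0\}$ at $t=0$, since the signal vanishes there. It solves
\[
 \diag\big(1,1,1-N'(\widetilde v_3),1,1,\rho\big)\,\partial_tu+\begin{pmatrix}0&-\curl\\ \curl&0\end{pmatrix}u=F,
\]
where $\abs F\le\norm{N''}_\infty\abs{\partial_tv_3}\abs u$. The factor $\partial_tv_3$ is bounded because $(E,H)$ is smooth on our compact time interval. On $D(t)$ the diagonal matrix is at least $1-C\Lambda^{-6/5}$, so that the speed of propagation of this linear system is at most $1+C\Lambda^{-6/5}$. The local energy inequality now implies $u=0$ on $D(t)\cap\{\xi\ge(1+C\Lambda^{-6/5})t\}$. This set contains $D(t)\cap\{s\le-\ell\}$, which proves \eqref{eq:quiet}.

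\medskip
\textit{3) Two functionals.} Choose $\psi\in C^1(\R)$ with support in $[-3,1]$ and $\int\psi=0$ such that $\psi(z)=(1-z)^2$ on $[-1,1]$. Then $-\psi'\ge\psi$ on $[-1,1]$, and $\Psi(z)=\int_z^\infty\psi$ is also supported in $[-3,1]$. Below, $\psi$, $\Psi$ and their derivatives are evaluated at $s/\ell$. We set $\eta(y)=\chi(2y/\sigma)$, and we integrate over $(\xi,y,\varphi)$. All integrands are supported in a subset of $D(t)$ whose volume is $\lesssim\ell\sigma$. Let
\[
 m_0=\int_{\{s\ge-\ell\}}\psi\eta=\frac{16\pi}3\,\ell\int_\R\eta\dd y,\qquad\langle u\rangle=\frac1{m_0}\int_{\{s\ge-\ell\}}\psi\eta\,u .
\]
So $\langle\cdot\rangle$ is the mean with respect to a probability measure. We define
\[
 X(t)=\frac1{m_0}\int\Big[\psi\eta\big(v_3-N(v_3)-w_2\big)+\ell\,\Psi\eta'w_1\Big],\qquad V(t)=\frac\ell{m_0}\int\Psi\eta\,w_2 .
\]
The relevant components of \eqref{eq:local} are
\begin{gather*}
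 \partial_t(v_3-N(v_3))=\partial_\xi w_2-\partial_yw_1,\\
 \partial_tw_1=\partial_\varphi v_2-\partial_yv_3,\qquad\partial_tw_2=\partial_\xi v_3-\partial_\varphi v_1 .
\end{gather*}
The $\varphi$-derivatives integrate to zero. Integrating by parts, we find
\begin{equation}\label{eq:XV}
 X'=\frac1{m_0}\int\Big[-\frac{\psi'}\ell\,\eta N(v_3)+\ell\,\Psi\eta''v_3\Big],\qquad V'=-\frac1{m_0}\int\psi\eta\,(v_3+w_2).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:L2}, the three expressions containing $\ell\Psi$ are $\lp\ell^{1/2}\Lambda^{-3/2}\lp\Lambda^{-2}$, and hence $o(b)$. In the same way we get $\abs{\langle v_3\rangle}\lp\Lambda^{-1}$, so that $N(\langle v_3\rangle)=\langle v_3\rangle^2$. By \eqref{eq:quiet}, the region $\{s\le-\ell\}$ contributes $O(\Lambda^{-6/5})$ to $X$ and $V'$, and $O(\ell^{-1}\Lambda^{-12/5})$ to $X'$. These quantities are $o(b)$ as well. We now use $-\psi'\ge\psi$, Jensen's inequality and $N\ge0$. From \eqref{eq:XV} we deduce
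\begin{equation}\label{eq:riccati}
 X'\ge\ell^{-1}\langle v_3\rangle^2-o(b),\qquad X\le2\langle v_3\rangle+V'+o(b),\qquad V=o(b).
\end{equation}

\textit{4) The contradiction.} Let $\Theta(t)=(1-t/t_*)^2$. An integration by parts gives $\int_0^{t_*}\abs{\Theta'}V'\dd t=o(b)$. So \eqref{eq:riccati} implies
\begin{align*}
 X(0)=\int_0^{t_*}\big(\abs{\Theta'}X-\Theta X'\big)\dd t
 &\le\int_0^{t_*}\Big(2\abs{\Theta'}\langle v_3\rangle-\frac\Theta\ell\langle v_3\rangle^2\Big)\dd t+o(b)\\
 &\le\ell\int_0^{t_*}\frac{\abs{\Theta'}^2}\Theta\dd t+o(b)=\frac{16\,\ell}\tau+o(b).
\end{align*}
On the other hand, at $t=0$ the error is $o(b)$, and $N(v_3)\lp\Lambda^{-2}$ by Proposition~\ref{prop:approx}~b). Part c) of that proposition thus yields
\[
 X(0)\ge\frac38\int_0^1(1-z)^2\,\frac{bz}8\dd z-o(b)=\frac b{256}-o(b).
\]
We have $\ell\le\vartheta b/c_0$, where $c_0$ does not depend on $\vartheta$. For $\vartheta=\min\{\frac12,2^{-13}c_0\tau\}$ it follows that $b/256\le b/512+o(b)$. This is false for small $\sigma$, and so $\Tmax\le T+\tau/4$.\qed

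\appendix
\section{The profile of the pump}

The profile is an even Hermite function. We prove the bounds used above.

\begin{Lemma}\label{lem:hermite}
Let $k\in3+12\N$. There is an even solution $U$ of $U''+\frac19k^2(1-y^2)U=0$ on $\R$ with $U(0)=1$ and the following properties.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item We have $\abs U\le1.01$ for $\abs y\le1/10$, and $1-k^2y^2\le U\le1$ for $\abs y\le1/k$.
\item For $j\in\N_0$ we have $\abs{U^{(j)}}\le C_jk^{j+1}$ for $\abs y\le3$, and $\abs{U^{(j)}}\le C_jk^{j+1}\e^{-k/8}$ for $2\le\abs y\le3$. The constants do not depend on $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $k=3(2l+1)$ with an even integer $l$, and let $\mathsf H_l$ be the Hermite polynomial of degree $l$. Then
\[
 U(y)=\mathsf H_l\big(\sqrt{k/3}\,y\big)\,\e^{-ky^2/6}/\mathsf H_l(0)
\]
is even, solves the equation, and tends to $0$ at infinity. The derivative of $(1-y^2)U^2+9k^{-2}(U')^2$ equals $-2yU^2$. This expression is thus at most $1$ on $[0,1]$. It follows that $U^2\le(1-y^2)^{-1}$, $\abs{U'}\le k/3$ and $\abs{U''}\le k^2/9$ on $[0,1)$. In particular, $U$ is positive on $[0,1/k]$ and hence concave there. We obtain a), as well as $\abs U\le k$ on $[0,1]$.

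For $y\ge1$ we have $(U^2)''\ge\frac29k^2(y^2-1)U^2\ge0$. So $U^2$ is convex and tends to $0$, and it therefore decreases on $[1,\infty)$. For $y\ge3/2$ we even have $(U^2)''\ge(k/2)^2U^2$. The maximum principle yields $U(y)^2\le k^2\e^{-k(y-3/2)/2}$ there. This proves b) for $j=0$. Taylor's formula and the equation give $\abs{U'(y)}\le Ck\max_{[y,y+1/k]}\abs U$ for $0\le y\le3$. The higher derivatives are estimated by differentiating the equation.
\end{proof}

\end{document}
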